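\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\dl}{\,\frac{d\lambda}{\lambda}}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Span}{span}
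\DeclareMathOperator{\arccot}{arccot}

\begin{document}

\title[The Duistermaat index and the spectral shift]{The Duistermaat index and a complete description of the spectral shift for self-adjoint extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berkolaiko, Cox, Latushkin and Sukhtaiev showed that, below the essential spectrum, the spectral shift between two self-adjoint extensions of a semibounded symmetric operator with finite defect numbers is confined by two Duistermaat indices. They conjectured that Krein's spectral shift function obeys the same bounds on the whole real line.

We prove this conjecture and find all remaining restrictions that the boundary conditions place on the spectral shift. At high energy, up to an error integrable against $d\lambda/\lambda$, the Duistermaat indices can be replaced by a second, generally smaller, pair of integers, which measure the intersections with the Friedrichs plane. Together with certain divergence conditions, these bounds are necessary and sufficient for a function to be the spectral shift function for a prescribed triple of Lagrangian planes. We also characterize the possible pairs of discrete spectra, and prove one-sided bounds for infinite defect numbers.
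\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
If the difference $H_2-H_1$ of two Hermitian matrices has at most $\sigma_+$ positive and at most $\sigma_-$ negative eigenvalues, then
\begin{equation}\label{eq:weyl}
 \lambda_{k-\sigma_-}(H_1)\le\lambda_k(H_2)\le\lambda_{k+\sigma_+}(H_1).
\end{equation}
Nothing more can be said: any two lists of numbers that satisfy \eqref{eq:weyl} are the spectra of such a pair of matrices \cite{WZ}.

Berkolaiko, Cox, Latushkin and Sukhtaiev \cite[Thm.~1.1]{BCLS} proved \eqref{eq:weyl} for the eigenvalues below the essential spectrum of two self-adjoint extensions of a semibounded symmetric operator with finite defect numbers. In their theorem $\sigma_\pm$ are Duistermaat indices of three Lagrangian planes, belonging to the two extensions and to the Friedrichs extension. In \cite[\S1.3]{BCLS} they conjectured that the bounds persist at all real energies if the difference of counting functions is replaced by Krein's spectral shift function.

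In this paper we determine everything that the three planes say about the spectral shift. The conjecture is true. In contrast with the matrix case, however, it is not the whole answer: there are further inequalities, which involve two more symplectic invariants. We find these inequalities and prove that the resulting list is complete.

\subsection{Main results}
Let $S$ be a closed, densely defined symmetric operator in a separable Hilbert space $\cH$, bounded from below, with defect numbers $(n,n)$. For now $n<\infty$. A \emph{boundary triplet} consists of an $n$-dimensional Hilbert space $\cK$ and a linear surjection $\Gamma=(\Gamma_0,\Gamma_1)\colon\dom S^*\to\cK\oplus\cK$ such that
\[
 \langle f,S^*g\rangle-\langle S^*f,g\rangle=\omega(\Gamma f,\Gamma g),\qquad
 \omega(u,v):=\langle u_0,v_1\rangle-\langle u_1,v_0\rangle .
\]
The map $H\mapsto\Gamma(\dom H)$ is a bijection from the self-adjoint extensions of $S$ onto the Lagrangian planes of $(\cK\oplus\cK,\omega)$. We say that a pair of operators $(H_1,H_2)$ \emph{realizes} a triple of Lagrangian planes $(\cL_1,\cL_2,\cF)$ if, for some such $S$ and $\Gamma$, the planes $\cL_1$, $\cL_2$ and $\cF$ correspond to $H_1$, $H_2$ and the Friedrichs extension $H_F$.

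With $\iota$ denoting the Duistermaat index \cite{Dui,BCLS,BCLS2}, we attach four integers to the triple:
\begin{equation}\label{eq:inv}
\begin{aligned}
 \sigma_-&:=\iota(\cL_1,\cL_2,\cF),&\qquad \tau_-&:=\dim(\cL_1\cap\cF)-d,\\
 \sigma_+&:=\iota(\cL_2,\cL_1,\cF),&\qquad \tau_+&:=\dim(\cL_2\cap\cF)-d,
\end{aligned}
\end{equation}
where $d:=\dim(\cL_1\cap\cL_2\cap\cF)$. We will see that $0\le\tau_\pm\le\sigma_\pm$. Informally, $\tau_+$ counts the Dirichlet conditions imposed by $H_2$ but not by $H_1$, and vice versa for $\tau_-$.

For semibounded $H_1,H_2$ with trace class resolvent difference, Krein's \emph{spectral shift function} $\xi=\xi(\,\cdot\,;H_1,H_2)$ is the unique real element of $L^1\big(\R;(1+\lambda^2)^{-1}d\lambda\big)$ that vanishes near $-\infty$ and satisfies
\[
 \tr\big((H_1-z)^{-1}-(H_2-z)^{-1}\big)=\int_\R\frac{\xi(\lambda)\,d\lambda}{(\lambda-z)^2},\qquad z\in\C\setminus\R;
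\]
see \cite[Ch.~8]{Yaf}. Below the essential spectrum,
\begin{equation}\label{eq:counting}
 \xi(\lambda)=N\big(H_1;(-\infty,\lambda]\big)-N\big(H_2;(-\infty,\lambda]\big),
\end{equation}
where $N$ counts eigenvalues with multiplicity. This is the spectral shift of \cite{BCLS}.

\begin{definition}\label{def:adm}
A measurable function $\xi\colon\R\to\R$ that vanishes near $-\infty$ is \emph{admissible} for the integers $0\le\tau_\pm\le\sigma_\pm$ if the following hold.
\begin{itemize}
\item[(A1)] $-\sigma_-\le\xi(\lambda)\le\sigma_+$ for almost every $\lambda\in\R$.
\item[(A2)] $\displaystyle\int_1^\infty(\xi-\tau_+)_+\dl<\infty$ and $\displaystyle\int_1^\infty(-\xi-\tau_-)_+\dl<\infty$.
\item[(A3)] If $\tau_++\tau_->0$, then $\displaystyle\int_1^\infty(\tau_+-\xi)_+\dl=\int_1^\infty(\tau_-+\xi)_+\dl=\infty$.
\item[(A4)] If $\tau_+=\tau_-=0$ and exactly one of $\sigma_\pm$ is nonzero, then $\displaystyle\int_1^\infty|\xi|\,d\lambda=\infty$.
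\end{itemize}
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\cL_1,\cL_2,\cF$ be Lagrangian planes in $\cK\oplus\cK$, with $\dim\cK<\infty$, and define $\sigma_\pm,\tau_\pm$ by \eqref{eq:inv}.
\begin{enumerate}
\item If $(H_1,H_2)$ realizes $(\cL_1,\cL_2,\cF)$, then $\xi(\,\cdot\,;H_1,H_2)$ is admissible.
\item Every admissible function coincides almost everywhere with $\xi(\,\cdot\,;H_1,H_2)$ for some pair $(H_1,H_2)$ that realizes $(\cL_1,\cL_2,\cF)$.
\end{enumerate}
\end{theorem}

The necessity of (A1) is the conjecture of \cite{BCLS}, and by \eqref{eq:counting} it contains their main theorem. Condition (A2) is a stronger bound at high energy. It implies that, for each $\epsilon>0$, the shift leaves $[-\tau_--\epsilon,\tau_++\epsilon]$ only on a set of finite logarithmic measure in $[1,\infty)$. Conditions (A3) and (A4) bound the effect of the perturbation from below. By part (2), no other restriction on $\xi$ can be deduced from the three planes.

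When the spectra are discrete, $\xi$ does not determine them, since common eigenvalues cancel in \eqref{eq:counting}. The next theorem shows that both spectra can nevertheless be prescribed. In its logarithmic sums we omit the finitely many terms that involve non-positive numbers.

\begin{theorem}\label{thm:spectra}
Let $\cL_1,\cL_2,\cF$ be as in Theorem~\ref{thm:main}, and let $(\alpha_k)_{k\ge1}$, $(\beta_k)_{k\ge1}$ be non-decreasing real sequences tending to $+\infty$. There is a pair $(H_1,H_2)$ with compact resolvents that realizes $(\cL_1,\cL_2,\cF)$ and has $\lambda_k(H_1)=\alpha_k$, $\lambda_k(H_2)=\beta_k$ for all $k$ if and only if the following hold.
\begin{itemize}
\item[(B1)] $\beta_k\le\alpha_{k+\sigma_+}$ and $\alpha_k\le\beta_{k+\sigma_-}$ for all $k$.
\item[(B2)] $\displaystyle\sum_k\log_+\frac{\beta_k}{\alpha_{k+\tau_+}}<\infty$ and $\displaystyle\sum_k\log_+\frac{\alpha_k}{\beta_{k+\tau_-}}<\infty$.
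\item[(B3)] If $\tau_++\tau_->0$, then $\displaystyle\sum_k\log_+\frac{\alpha_{k+\tau_+}}{\beta_k}=\sum_k\log_+\frac{\beta_{k+\tau_-}}{\alpha_k}=\infty$.
\item[(B4)] If $\tau_+=\tau_-=0$ and exactly one of $\sigma_\pm$ is nonzero, then $\sum_k|\alpha_k-\beta_k|=\infty$.
\end{itemize}
\end{theorem}

Here (B1) is \eqref{eq:weyl}, while (B2) says that \eqref{eq:weyl} holds with $\tau_\pm$ in place of $\sigma_\pm$, up to summable relative errors.

Finally, we allow $n=\infty$. Choose a boundary triplet with $\dom H_F=\ker\Gamma_0$, so that $\cF$ is the vertical plane $\cV:=0\oplus\cK$; this is possible by \cite[Cor.~5.5.5]{BHS}. The plane $\cL_j$ of a semibounded extension $H_j$ is then a semibounded self-adjoint relation in $\cK$ (Proposition~\ref{prop:dict}). For large $c$ we put $G_j:=(\cL_j+c)^{-1}\ge0$ and $U_j:=\ran G_j^{1/2}$, and define
\begin{equation}\label{eq:invinf}
 \sigma_\pm:=n_\pm(G_1-G_2),\qquad
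 \tau_+:=\dim\frac{U_1+U_2}{U_2},\qquad
 \tau_-:=\dim\frac{U_1+U_2}{U_1}.
\end{equation}
These numbers may be infinite. In Section~\ref{sec:inv} we show that they do not depend on $c$, and that they agree with \eqref{eq:inv} when $n<\infty$. If $H$ has only finitely many eigenvalues below its essential spectrum, we let the remaining $\lambda_k(H)$ equal the bottom of the essential spectrum.

\begin{theorem}\label{thm:infinite}
Let $n\le\infty$, let $H_1,H_2$ be semibounded self-adjoint extensions of $S$, and suppose that $\sigma_+<\infty$. Then $\lambda_k(H_2)\le\lambda_{k+\sigma_+}(H_1)$ for all $k$.

Suppose in addition that the resolvent difference is trace class, or that both resolvents are compact, in which case $\xi$ is defined by \eqref{eq:counting}. Then
\[
 \xi\le\sigma_+\ \text{ a.e.},\qquad \int_1^\infty(\xi-\tau_+)_+\dl<\infty,
\]
and $\int_1^\infty(\tau_+-\xi)_+\,d\lambda/\lambda=\infty$ if $\tau_+>0$.
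\end{theorem}

No assumption is made on $\sigma_-$. Interchanging $H_1$ and $H_2$ gives the opposite bounds when $\sigma_-<\infty$.

\subsection{Related results and possible extensions}
The closest earlier work is \cite{BCLS}. Sharpness is proved there by fixing $S$ and choosing planes for which the two bounds are attained \cite[\S7.4]{BCLS}. Our converse fixes the planes and describes all possible outcomes as $S$ varies. Formulas for $\xi$ in terms of the Weyl function are given in \cite{BMN} for finite defect numbers, together with a bound by $n$, and in \cite{BGN} for infinite ones.

Condition (A1) is the easiest part of our results. It can also be obtained by combining the formula for the signature of the resolvent difference in \cite[Thm.~1.3]{BCLS} with Krein's theory of finite-rank perturbations. The main content of this paper lies in the further conditions and in their sufficiency.

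The case $n=1$ is essentially classical. It rests on the exponential representation of Herglotz functions \cite{AD} and on the theory of singular rank-one perturbations \cite{GS,KS}. Two-spectra theorems in rank one can be found in \cite{Vas} for compact operators and in \cite{SW} for Jacobi operators. We claim no novelty for Lemma~\ref{lem:rankone}, which collects what we need from this theory. The classification of Lagrangian triples in Proposition~\ref{prop:triples} is also known \cite{CN}. When $\tau_\pm=0$, condition (B2) is akin to the multiplicative Lidskii inequality \cite{LM}.

For additive perturbations, converses to Weyl's inequalities are proved in \cite{LP,WZ} for matrices, and related results for compact operators in \cite{BLT}. From \cite{WZ} we borrow the idea of joining two spectra to a third by chains of interlacing sequences. Two new difficulties arise here. Each link of a chain must have a prescribed asymptotic type, and the perturbing vectors must be independent modulo certain non-closed subspaces. The second requirement is what makes $S$ densely defined and gives it the correct Friedrichs plane.

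The operator $S$ in our converse statements depends on the data, and we do not claim that it is simple or a differential operator. We do not prove a converse for $n=\infty$, and we assume semiboundedness throughout.

\subsection*{Outline of paper}
Section~\ref{sec:inv} expresses $\sigma_\pm$ and $\tau_\pm$ through resolvents and form domains, and Section~\ref{sec:rankone} treats rank-one perturbations. Theorems~\ref{thm:main}(1) and~\ref{thm:infinite} are proved in Section~\ref{sec:direct}, Theorem~\ref{thm:main}(2) in Section~\ref{sec:converse}, and Theorem~\ref{thm:spectra} in Section~\ref{sec:discrete}. Section~\ref{sec:examples} contains examples.

\subsection*{Notation and conventions}
Scalar products are linear in the second argument, and $\varphi\varphi^*:=\langle\varphi,\cdot\rangle\varphi$. We write $x_+:=\max(x,0)$ and $\log_+x:=(\log x)_+$. For a bounded self-adjoint $T$, $n_\pm(T)$ is the supremum of the dimensions of subspaces on which $\pm T$ is positive definite. Equivalently, it is the rank of the positive or negative part $T_\pm\ge0$. We put $r:=\sigma_++\sigma_-$ and $\rho_\pm:=\sigma_\pm-\tau_\pm$.

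Replacing $S$ by $S+c$ leaves the boundary triplet and the three planes unchanged and translates $\xi$. Admissibility is invariant under translations, so we may shift the spectral parameter freely.

\section{Invariants of a Lagrangian triple}\label{sec:inv}

We will use two facts about ranges of bounded operators \cite[\S2]{FW}:
\begin{equation}\label{eq:ranges}
 \ran(AA^*+BB^*)^{1/2}=\ran A+\ran B,\qquad
 0\le A\le B\ \Rightarrow\ \ran A^{1/2}\subset\ran B^{1/2}.
\end{equation}

\subsection{Semibounded relations}
In this subsection $\cK$ may be infinite dimensional.

\begin{lemma}\label{lem:inertia}
Let $G_1,G_2,C$ be bounded non-negative operators on $\cK$, and let $\tilde G_j:=G_j(I+CG_j)^{-1}$. Then $n_\pm(\tilde G_1-\tilde G_2)=n_\pm(G_1-G_2)$ and $\ran\tilde G_j^{1/2}=\ran G_j^{1/2}$.
\end{lemma}

\begin{proof}
The operator $X_j:=(I+CG_j)^{-1}$ exists because $CG_j$ and $G_j^{1/2}CG_j^{1/2}$ have the same nonzero spectrum. From $\tilde G_j=G_j^{1/2}(I+G_j^{1/2}CG_j^{1/2})^{-1}G_j^{1/2}$ we get $\epsilon G_j\le\tilde G_j\le G_j$ for some $\epsilon>0$, so the ranges agree by \eqref{eq:ranges}.

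Let $\Delta:=G_1-G_2$. Since $\tilde G_1=X_1^*G_1$, $\tilde G_2=G_2X_2$ and $X_2=(I+X_2C\Delta)X_1$,
\[
 \tilde G_1-\tilde G_2=X_1^*\Delta X_2=X_1^*\big(\Delta+\Delta X_2C\Delta\big)X_1 .
\]
Here $X_2C=C^{1/2}(I+C^{1/2}G_2C^{1/2})^{-1}C^{1/2}\ge0$. Hence $n_+(\tilde G_1-\tilde G_2)\ge n_+(\Delta)$ and $n_-(\tilde G_1-\tilde G_2)\le n_-(\Delta)$. Interchanging the indices $1$ and $2$ gives the reverse inequalities.
\end{proof}

If $G_j$ is the inverse of a relation $\Theta_j$, that is, $\Theta_j=\{(G_jv,v):v\in\cK\}$, then $\tilde G_j=(\Theta_j+C)^{-1}$. In particular, the numbers \eqref{eq:invinf} do not depend on $c$.

\subsection{The finite-dimensional case}
The numbers \eqref{eq:inv} are symplectic invariants, and any Lagrangian plane can be mapped to $\cV$ by a symplectic transformation. The only other fact we need about $\iota$ is the formula of \cite[Thm.~3.5]{BCLS}: if $\cL_j=\{(X_jv,Y_jv):v\in\cK\}$, then
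\begin{equation}\label{eq:iota}
 \iota(\cL_1,\cL_2,\cV)=n_-\big(Y_2(X_2+\epsilon Y_2)^{-1}-Y_1(X_1+\epsilon Y_1)^{-1}\big),\qquad 0<\epsilon\ll1 .
\end{equation}

\begin{proposition}\label{prop:triples}
Let $n=\dim\cK<\infty$.
\begin{enumerate}
\item If $\cF=\cV$, then \eqref{eq:inv} and \eqref{eq:invinf} agree, and $d=\codim(U_1+U_2)$.
\item For every triple, $0\le\tau_\pm\le\sigma_\pm$ and $r=n-\dim(\cL_1\cap\cL_2)\le n-d$. Two triples with the same $\sigma_\pm$, $\tau_\pm$ and $d$ are related by a symplectic transformation.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) In finite dimensions every self-adjoint relation is semibounded, and we can take $X_j=G_j$, $Y_j=I-cG_j$. For $\epsilon=1/c$ we have $X_j+\epsilon Y_j=\epsilon I$, so the matrix in \eqref{eq:iota} is $c^2(G_1-G_2)$. This identifies $\sigma_-$, and by symmetry $\sigma_+$. The formulas for $\tau_\pm$ and $d$ follow from $\cL_j\cap\cV=0\oplus\ker G_j$ and $U_j=(\ker G_j)^\perp$.

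(2) We may assume that $\cF=\cV$. The symplectic maps $(u,v)\mapsto(u,v+cu)$ and $(u,v)\mapsto(Tu,(T^*)^{-1}v)$ preserve $\cV$. The first takes $\cL_j$ to $\{(G_jv,v)\}$, and the second then replaces $G_j$ by $TG_jT^*$. Two non-negative matrices can be diagonalized by the same congruence. The triple is therefore equivalent to a direct sum of $n$ triples of lines in $\C^2$, with slopes $(\theta_1,\theta_2,\infty)$.

In each summand the same maps act on slopes by $\theta\mapsto s\theta+t$, with arbitrary $s>0$ and $t\in\R$. So we can bring $(\theta_1,\theta_2)$ to one of the six forms
\[
 (0,\infty),\quad(\infty,0),\quad(0,1),\quad(1,0),\quad(\infty,\infty),\quad(0,0).
\]
By (1), these occur $\tau_+$, $\tau_-$, $\rho_+$, $\rho_-$, $d$ and $n-r-d$ times, respectively. All the assertions follow.
\end{proof}

\subsection{Resolvents and form domains}
Let $n\le\infty$, and let $H_1,H_2$ be self-adjoint extensions of $S$ with positive lower bounds. We write
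\begin{equation}\label{eq:notation}
 R_j:=H_j^{-1},\qquad D:=R_1-R_2,\qquad Q_j:=\ran R_j^{1/2},\qquad \cN:=\ker S^*,
\end{equation}
and likewise $R_F$ and $Q_F$. Thus $Q_j$ is the form domain of $H_j$.

\begin{proposition}\label{prop:dict}
If $\cF=\cV$, the relations $\cL_j$ are bounded from below. Moreover, $\ran D\subset\cN$, $\cN\cap\ran R_j=0$, and
\begin{equation}\label{eq:dict}
 \sigma_\pm=n_\pm(D),\qquad \tau_+=\dim\frac{Q_1+Q_2}{Q_2},\qquad\tau_-=\dim\frac{Q_1+Q_2}{Q_1}.
\end{equation}
If $n<\infty$, then \eqref{eq:dict} holds for every boundary triplet, and $d=n-\dim\big(\cN\cap(Q_1+Q_2)\big)$.
\end{proposition}

\begin{proof}
First, $\cN\cap\ran R_j=\ker H_j=0$. Composing $\Gamma$ with a symplectic transformation gives another boundary triplet, so by Proposition~\ref{prop:triples} it suffices to treat $\cF=\cV$.

Then $\gamma:=(\Gamma_0|_\cN)^{-1}$ is an isomorphism of $\cK$ onto $\cN$, and $M:=\Gamma_1\gamma$ is bounded and self-adjoint. The Krein formula \cite[Thm.~14.18]{Sch} states that $B_j:=(\cL_j-M)^{-1}$ is a bounded operator on $\cK$ and
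\[
 R_j=R_F+\gamma B_j\gamma^* .
\]
In particular, $\ran D\subset\cN$. The Friedrichs extension is the largest semibounded extension, so $R_j\ge R_F$. As $\gamma^*\colon\cH\to\cK$ is onto, we obtain $B_j\ge0$ and $n_\pm(D)=n_\pm(B_1-B_2)$. Hence $\cL_j$ is bounded from below. Lemma~\ref{lem:inertia}, applied to $B_1,B_2$ and $C=c+M$ with $c>\|M\|$, gives $n_\pm(B_1-B_2)=\sigma_\pm$ and $\ran B_j^{1/2}=U_j$.

By \eqref{eq:ranges}, $Q_j=Q_F+\gamma U_j$. Furthermore, $Q_F\cap\cN=0$. Indeed, a vector in this intersection is orthogonal to $\dom S$ with respect to the form of $H_F$, and $\dom S$ is a form core. The formulas for $\tau_\pm$ follow, and so does $\cN\cap(Q_1+Q_2)=\gamma(U_1+U_2)$, which gives $d$.
\end{proof}

\section{Rank-one perturbations}\label{sec:rankone}

We recall Krein's theorem in the form we need; see \cite[Ch.~8]{Yaf}. Let $R,R'$ be bounded non-negative operators with $R'-R$ of trace class. There is a unique real $\eta\in L^1(\R)$ such that $\tr(f(R')-f(R))=\int f'\eta\,ds$ for all $f\in C_c^\infty(\R)$. It is supported in a bounded interval $[0,T]$. We set
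\[
 \xi[R',R](\lambda):=\eta(1/\lambda),\qquad\lambda>0,
\]
and extend this function by zero to $\lambda\le0$. It has the following properties.
\begin{itemize}
\item[(K1)] $\xi[R'',R]=\xi[R'',R']+\xi[R',R]$, and $\xi[R',R]\ge0$ if $R'\ge R$.
\item[(K2)] If $R$ and $R'$ are injective, then $\xi[R',R]=\xi(\,\cdot\,;(R')^{-1},R^{-1})$.
\item[(K3)] If $R'=R+\varphi\varphi^*$ and $\nu$ is the spectral measure of $R$ associated with $\varphi$, then $0\le\eta\le1$, and $\eta$ is determined by
\begin{equation}\label{eq:exp}
 1+\int\frac{d\nu(s)}{s-z}=\exp\int_0^T\frac{\eta(s)\,ds}{s-z},\qquad z\notin[0,\infty).
\end{equation}
\end{itemize}

Two kinds of rank-one spectral shift will occur. They correspond to the summands $(0,\infty)$ and $(0,1)$ in the proof of Proposition~\ref{prop:triples}.

\begin{definition}
Let $\chi\colon(0,\infty)\to[0,1]$ be measurable and vanish near $0$. We say that $\chi$ is of
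\begin{align*}
 &\text{\emph{Dirichlet type} if}&&\int_1^\infty\chi\dl=\infty\quad\text{and}\quad\int_1^\infty(1-\chi)\dl=\infty,\\
 &\text{\emph{Robin type} if}&&\int_1^\infty\chi\dl<\infty\quad\text{and}\quad\int_1^\infty\chi\,d\lambda=\infty .
\end{align*}
\end{definition}

\begin{lemma}\label{lem:rankone}
Let $R\ge0$ be bounded and injective, and let $\varphi\notin\ran R$. Then $\chi:=\xi[R+\varphi\varphi^*,R]$ is of Robin type if $\varphi\in\ran R^{1/2}$, and of Dirichlet type otherwise. Conversely, every function of either type arises in this way.
\end{lemma}

\begin{proof}
For the moment let $R\ge0$ and $\varphi$ be arbitrary, and let $g(x)$ be the common value of the two sides of \eqref{eq:exp} at $z=-x<0$. Then
\[
 xg(x)=(T+x)\exp\Big(-\int_0^T\frac{1-\eta(s)}{s+x}\,ds\Big),\qquad
 \int\frac{d\nu(s)}{(s+x)^2}=-g'(x)=g(x)\int_0^T\frac{\eta(s)\,ds}{(s+x)^2}.
\]
Let $x\downarrow0$ in these two identities and in \eqref{eq:exp}. Using $xg(x)\to\nu(\{0\})$, monotone convergence and the substitution $s=1/\lambda$, we find
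\begin{equation}\label{eq:criteria}
\begin{aligned}
 \nu(\{0\})=0&\iff\textstyle\int_1^\infty(1-\chi)\,d\lambda/\lambda=\infty,\\
 \varphi\in\ran R^{1/2}\iff\textstyle\int s^{-1}d\nu<\infty&\iff\textstyle\int_1^\infty\chi\,d\lambda/\lambda<\infty,\\
 \varphi\in\ran R\iff\textstyle\int s^{-2}d\nu<\infty&\iff\textstyle\int_1^\infty\chi\,d\lambda<\infty .
\end{aligned}
\end{equation}
In the last line we used that finiteness of either integral forces $1\le g(0+)<\infty$. This proves the first statement.

Conversely, given $\chi$, put $\eta(s):=\chi(1/s)$. The right-hand side of \eqref{eq:exp} has argument in $[0,\pi]$ in the upper half-plane, is analytic and real on $\R\setminus[0,T]$, and is $1+O(1/z)$ at infinity. By the Herglotz representation, \eqref{eq:exp} holds for some finite measure $\nu$ on $[0,T]$. Let $R$ be multiplication by $s$ in $L^2(\nu)$, and let $\varphi=1$. For both types, \eqref{eq:criteria} shows that $R$ is injective and $\varphi\notin\ran R$.
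\end{proof}

We also need a discrete version, in which $R$ is given and $\varphi$ avoids a given subspace. For a non-decreasing sequence $x=(x_k)_{k\ge1}$ tending to $+\infty$, let $N_x(\lambda):=\#\{k:x_k\le\lambda\}$. We write $x\prec y$ if $x_k\le y_k\le x_{k+1}$ for all $k$, or equivalently $0\le N_x-N_y\le1$. For positive sequences, we call $x\prec y$ a \emph{Dirichlet link} or a \emph{Robin link} if $N_x-N_y$ is of the corresponding type.

\begin{lemma}\label{lem:link}
Let $x\prec y$ be a Dirichlet or Robin link. Let $R\ge0$ be compact and injective with eigenvalues $1/y_k$, and let $W\subset\cH$ be a finite-dimensional subspace. Then there is a vector $\varphi$ such that $R+\varphi\varphi^*$ has eigenvalues $1/x_k$ and
\begin{enumerate}
\item $\varphi\notin\ran R^{1/2}+W$ for a Dirichlet link;
\item $\varphi\in\ran R^{1/2}$ and $\varphi\notin\ran R+W$ for a Robin link.
\end{enumerate}
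\end{lemma}

\begin{proof}
Let $\nu$ be the measure constructed above for $\chi=N_x-N_y$. The right-hand side of \eqref{eq:exp} is now $\prod_k(x_k^{-1}-z)/(y_k^{-1}-z)$. The product converges locally uniformly away from $0$ and the points $1/y_k$, because $\sum_k(x_k^{-1}-y_k^{-1})\le x_1^{-1}$. Since also $\nu(\{0\})=0$, we can write $\nu=\sum_kc_k\delta_{1/y_k}$ with $c_k\ge0$.

Let $(e_k)$ be an orthonormal basis with $Re_k=y_k^{-1}e_k$. For any choice of signs, $\varphi=\sum_k\pm\sqrt{c_k}\,e_k$ has spectral measure $\nu$, so $\xi[R+\varphi\varphi^*,R]=N_x-N_y$. By (K2) and \eqref{eq:counting}, $R+\varphi\varphi^*$ has eigenvalues $1/x_k$. For a Robin link, $\varphi\in\ran R^{1/2}$ by \eqref{eq:criteria}.

It remains to choose the signs. Let $p=1/2$ for a Dirichlet link and $p=1$ for a Robin link. By \eqref{eq:criteria}, $\sum_kc_ky_k^{2p}=\infty$. Split $\N$ into disjoint sets $K_1,K_2,\dots$ such that this series diverges on each of them. Let $\varphi_0$ have all signs positive, and let $\varphi_m$ have negative signs exactly on $K_m$. The vectors $\varphi_0-\varphi_m$, $m\ge1$, have disjoint supports and lie outside $\ran R^p$, so they are linearly independent modulo $\ran R^p$. As $W$ is finite dimensional, some $\varphi_m$ with $m\ge0$ lies outside $\ran R^p+W$.
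\end{proof}

\section{Proof of the bounds}\label{sec:direct}

In this section $n\le\infty$. We shift so that $H_1$ and $H_2$ have positive lower bounds, and use the notation \eqref{eq:notation}. The idea is to compare both resolvents with
\[
 R_3:=R_2+D_+=R_1+D_- .
\]

\begin{proposition}\label{prop:sum}
If $\sigma_+<\infty$, then $\xi[R_3,R_2]=u_++w_+$, where $u_+$ is a sum of $\tau_+$ functions of Dirichlet type and $w_+$ is a sum of $\rho_+$ functions of Robin type.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:dict}, $\Phi:=\ran D_+$ has dimension $\sigma_+$. It is spanned by eigenvectors of $D$ with nonzero eigenvalues, so $\Phi\subset\ran D\subset\cN\cap(Q_1+Q_2)$. In particular, $\Phi\cap\ran R_2=0$. On the other hand, $R_1\le R_3$ and \eqref{eq:ranges} give $Q_1\subset Q_2+\Phi$. Thus $Q_1+Q_2=Q_2+\Phi$, and \eqref{eq:dict} yields $\dim(\Phi\cap Q_2)=\rho_+$.

Choose a basis $\varphi_1,\dots,\varphi_{\sigma_+}$ of $\Phi$ that is orthonormal for the scalar product $\langle\,\cdot\,,(D_+|_\Phi)^{-1}\cdot\,\rangle$ and whose first $\rho_+$ elements span $\Phi\cap Q_2$. Then $D_+=\sum_i\varphi_i\varphi_i^*$. Let
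\[
 A_i:=R_2+\sum_{l<i}\varphi_l\varphi_l^*,\qquad W_i:=\Span\{\varphi_l:l<i\}.
\]
Each $A_i$ is injective, $\ran A_i\subset\ran R_2+W_i$, and $\ran A_i^{1/2}=Q_2+W_i$. Hence $\varphi_i\notin\ran A_i$ for all $i$, while $\varphi_i\in\ran A_i^{1/2}$ exactly when $i\le\rho_+$. Now apply Lemma~\ref{lem:rankone} to each term of $\xi[R_3,R_2]=\sum_i\xi[A_{i+1},A_i]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
We apply Proposition~\ref{prop:sum} to $(H_1,H_2)$ and to $(H_2,H_1)$. By (K1) and (K2),
\[
 \xi=\xi[R_3,R_2]-\xi[R_3,R_1]=u_++w_+-u_--w_- ,
\]
where $u_\pm$ is a sum of $\tau_\pm$ functions of Dirichlet type and $w_\pm$ is a sum of $\rho_\pm$ functions of Robin type. Since $0\le u_\pm\le\tau_\pm$ and $0\le w_\pm\le\rho_\pm$, we get (A1). The inequalities $\pm\xi-\tau_\pm\le w_\pm$ give (A2). Next,
\[
 \tau_\pm\mp\xi\ \ge\ (\tau_\pm-u_\pm)+u_\mp-w_\pm .
\]
The first two terms on the right are non-negative. If $\tau_++\tau_->0$, at least one of them has infinite integral over $[1,\infty)$ against $d\lambda/\lambda$, whereas $w_\pm$ has finite integral. This gives (A3). In the situation of (A4), $|\xi|$ is a non-empty sum of functions of Robin type, so its Lebesgue integral diverges.
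\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
By the min-max principle, $1/\lambda_k(H_j)$ is the supremum, over $k$-dimensional subspaces, of the minimum of $\langle f,R_jf\rangle$ over their unit vectors. On $(\ran D_+)^\perp$, which has codimension $\sigma_+$, we have $\langle f,R_1f\rangle\le\langle f,R_2f\rangle$. Therefore $1/\lambda_{k+\sigma_+}(H_1)\le1/\lambda_k(H_2)$.

We claim that $\xi\le\xi[R_3,R_2]$. If $D$ is trace class, this follows from (K1), since $R_3\ge R_1$. If the resolvents are compact, it follows from \eqref{eq:counting}, since $R_3\ge R_1$ implies that the counting function of $R_3^{-1}$ dominates that of $H_1$. By Proposition~\ref{prop:sum} we have $\xi\le u_++w_+$, and the three estimates follow as in the preceding proof.
\end{proof}

\section{Operators with a prescribed spectral shift}\label{sec:converse}

From now on we fix a triple $(\cL_1,\cL_2,\cF)$ with $n=\dim\cK<\infty$. Both converse statements rely on the following criterion.

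\begin{proposition}\label{prop:realize}
Let $R_0\ge0$ be a bounded injective operator with unbounded inverse in a separable Hilbert space $\cH$, and let $Q_0:=\ran R_0^{1/2}$. Let $\varphi_i^\pm\in\cH$, $1\le i\le\sigma_\pm$, and $\Phi_\pm:=\Span\{\varphi_i^\pm\}$. Assume that
\begin{itemize}
\item[(R1)] the $r$ vectors $\varphi_i^\pm$ are linearly independent modulo $\ran R_0$;
\item[(R2)] $\dim\dfrac{Q_0+\Phi_\pm}{Q_0}=\tau_\pm$ and $\dim\dfrac{Q_0+\Phi_++\Phi_-}{Q_0}=\tau_++\tau_-$.
\end{itemize}
Then the inverses $H_1$, $H_2$ of the operators
\[
 R_1:=R_0+\sum_i\varphi_i^+(\varphi_i^+)^*,\qquad R_2:=R_0+\sum_i\varphi_i^-(\varphi_i^-)^*
\]
realize $(\cL_1,\cL_2,\cF)$.
\end{proposition}

\begin{proof}
By (R1), $n_\pm(R_1-R_2)=\sigma_\pm$. By \eqref{eq:ranges}, $Q_1=Q_0+\Phi_+$ and $Q_2=Q_0+\Phi_-$. So (R2) shows that the two quotients in \eqref{eq:dict} have dimensions $\tau_+$ and $\tau_-$.

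The range of a bounded operator is closed if it has finite codimension. As $Q_0$ is dense and different from $\cH$, the quotient $\cH/Q_0$ is infinite dimensional. So is $Q_0/\ran R_0$, which is its isomorphic image under $R_0^{1/2}$. We can therefore choose subspaces $\Psi\subset Q_0$ and $\Psi'\subset\cH$, of dimensions $n-r-d$ and $d$, with
\[
 \Psi\cap(\ran R_0+\Phi_++\Phi_-)=0,\qquad\Psi'\cap(Q_1+Q_2)=0 .
\]
Then $\cN:=\Phi_++\Phi_-+\Psi+\Psi'$ satisfies
\[
 \dim\cN=n,\qquad\cN\cap\ran R_0=0,\qquad\dim\big(\cN\cap(Q_1+Q_2)\big)=n-d .
\]

Let $S$ be the restriction of $R_0^{-1}$ to $R_0(\cN^\perp)$. It is closed and symmetric, with a positive lower bound. It is densely defined, because $f\perp R_0(\cN^\perp)$ means $R_0f\in\cN$, which forces $f=0$. Since $\ran S=\cN^\perp$, we have $\ker S^*=\cN$, and the defect numbers are $(n,n)$. The operators $R_1$ and $R_2$ agree with $R_0$ on $\cN^\perp$, so $H_1$ and $H_2$ extend $S$.

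Take any boundary triplet $(\cK,\Gamma_0',\Gamma_1')$ for $S$. By Proposition~\ref{prop:dict}, the planes of $H_1$, $H_2$ and $H_F$ have the invariants $\sigma_\pm$, $\tau_\pm$ and $d$. By Proposition~\ref{prop:triples}, a symplectic transformation $g$ maps them to $\cL_1$, $\cL_2$ and $\cF$. Then $\Gamma:=g\Gamma'$ is the required triplet.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Let $\xi$ be admissible. If $r=0$, then $\xi=0$ and we apply Proposition~\ref{prop:realize} with any $R_0$. So let $r>0$, and assume after a translation that $\xi=0$ on $(-\infty,1)$.

\emph{Step one: two decompositions of $\xi$.} On $[1,\infty)$ define the following functions with values in $[0,1]$:
\[
 \theta:=\frac{\xi+\sigma_-}{r},\qquad
 \vartheta:=\min\Big\{\frac{(\xi+\tau_-)_+}{\tau_++\tau_-},\,1\Big\},\qquad
 f_\pm:=\frac{(\pm\xi-\tau_\pm)_+}{\rho_\pm}.
\]
A function whose denominator vanishes is set to zero; it will appear only with coefficient zero. We have
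\begin{align*}
 \xi&=\tau_+\vartheta-\tau_-(1-\vartheta)+\rho_+f_+-\rho_-f_-,\\
 \xi&=\tau_+\theta-\tau_-(1-\theta)+\rho_+\theta-\rho_-(1-\theta).
\end{align*}
Averaging these with weights $1-1/\lambda$ and $1/\lambda$ gives
\begin{equation}\label{eq:decomp}
 \xi=\tau_+u-\tau_-(1-u)+\rho_+v_+-\rho_-v_-\qquad\text{on }[1,\infty),
\end{equation}
where
\[
 u:=\Big(1-\frac1\lambda\Big)\vartheta+\frac\theta\lambda,\qquad
 v_+:=\Big(1-\frac1\lambda\Big)f_++\frac\theta\lambda,\qquad
 v_-:=\Big(1-\frac1\lambda\Big)f_-+\frac{1-\theta}\lambda .
\]
We extend each of $u$, $1-u$ and $v_\pm$ by zero to $(0,1)$.

\emph{Step two: the types of the summands.} Suppose $\tau_++\tau_->0$. By (A1), $\vartheta\ge(\xi+\tau_-)_+/r$ and $1-\vartheta\ge(\tau_+-\xi)_+/r$. For $\lambda\ge2$ we have $u\ge\vartheta/2$ and $1-u\ge(1-\vartheta)/2$. So (A3) shows that $u$ and $1-u$ are of Dirichlet type.

Suppose $\rho_+>0$. By (A2), $\int_1^\infty v_+\,d\lambda/\lambda<\infty$. Also $\int_1^\infty v_+\,d\lambda\ge\int_1^\infty\theta\,d\lambda/\lambda$. The last integral is infinite if $\tau_++\tau_->0$, by (A3). It is also infinite if $\tau_\pm=0$ and $\sigma_->0$, by (A2) and $r\theta\ge\sigma_--|\xi|$. In the remaining case $\tau_\pm=\sigma_-=0$ we have $v_+=\xi/\sigma_+$, and (A4) gives $\int_1^\infty v_+\,d\lambda=\infty$. Thus $v_+$ is of Robin type. By symmetry, so is $v_-$ if $\rho_->0$.

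\emph{Step three: a direct sum.} Form a list of $r$ functions: $\tau_+$ copies of $u$ and $\rho_+$ copies of $v_+$, followed by $\tau_-$ copies of $1-u$ and $\rho_-$ copies of $v_-$. For each of them, Lemma~\ref{lem:rankone} provides an injective operator and a vector outside its range. Let $R_0$ be the orthogonal sum of these operators. Call the first $\sigma_+$ vectors $\varphi_i^+$ and the others $\varphi_i^-$.

The vectors lie in different summands, so (R1) holds, and $R_0^{-1}$ is unbounded. A vector lies in $Q_0$ exactly when its function is of Robin type, so (R2) holds as well. The pair given by Proposition~\ref{prop:realize} has spectral shift function $\xi[R_1,R_0]-\xi[R_2,R_0]$, which equals $\xi$ by \eqref{eq:decomp}.
\end{proof}

\section{Operators with prescribed spectra}\label{sec:discrete}

Let $\alpha$ and $\beta$ be as in Theorem~\ref{thm:spectra}, and put $\xi:=N_\alpha-N_\beta$.

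\begin{lemma}\label{lem:translate}
Conditions {\rm(B1)--(B4)} hold if and only if $\xi$ is admissible.
\end{lemma}

\begin{proof}
For an integer $m\ge0$,
\[
 (\xi(\lambda)-m)_+=\#\{k:\alpha_{k+m}\le\lambda<\beta_k\},\qquad
 (\xi(\lambda)+m)_+=\#\{k:\alpha_k\le\lambda<\beta_{k+m}\}.
\]
The first identity holds for all $\lambda$ and the second for all large $\lambda$. The same is true with $\alpha,\beta$ interchanged and $\xi$ replaced by $-\xi$. Taking $m=\sigma_\pm$ in the first identity shows that (A1) and (B1) are equivalent. Taking $m=\tau_\pm$ and integrating against $d\lambda/\lambda$ near $+\infty$ identifies (A2), (A3) with (B2), (B3). Taking $m=0$ gives $\int|\xi|\,d\lambda=\sum_k|\alpha_k-\beta_k|$.
\end{proof}

The direct sum of Section~\ref{sec:converse} gives no control over the individual spectra. We replace it by two chains of links.

\begin{proposition}\label{prop:chain}
Suppose that $\alpha_1,\beta_1\ge1$ and that $\xi$ is admissible for $\sigma_\pm,\tau_\pm$. Then there are a sequence $z$ and chains
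\[
 \alpha=x^0\prec x^1\prec\dots\prec x^{\sigma_+}=z,\qquad
 \beta=y^0\prec y^1\prec\dots\prec y^{\sigma_-}=z,
\]
the first consisting of $\tau_+$ Dirichlet and $\rho_+$ Robin links, and the second of $\tau_-$ Dirichlet and $\rho_-$ Robin links.
\end{proposition}

\begin{proof}
We use induction on $r$. The statement is symmetric under interchanging $\alpha$ with $\beta$ and $+$ with $-$. If $r=0$, then $\alpha=\beta$. If $r=1$, say $\sigma_+=1$, then admissibility says precisely that $\alpha\prec\beta$ is a Dirichlet link (if $\tau_+=1$) or a Robin link (if $\tau_+=0$).

Let $r\ge2$. By symmetry we may assume that either $\rho_+>0$, or $\rho_+=\rho_-=0$ and $\sigma_+>0$. In the first case we find a Robin link $\alpha\prec w$ such that $\xi':=N_w-N_\beta$ is admissible with $\sigma_+$ lowered by one. In the second case we find a Dirichlet link such that $\xi'$ is admissible with both $\sigma_+$ and $\tau_+$ lowered by one. The induction hypothesis, applied to $(w,\beta)$, then completes the proof.

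Write $|E|$ for Lebesgue measure and $\mu(E):=\int_Ed\lambda/\lambda$. Consider the sets
\[
 X:=\{\lambda\ge\alpha_1:\xi(\lambda)=\sigma_+\}\ \subset\ X':=\{\lambda\ge\alpha_1:\xi(\lambda)>-\sigma_-\}.
\]
On $[\alpha_k,\alpha_{k+1})$ the function $\xi$ is integer valued, right-continuous and non-increasing. Hence $X$ and $X'$ meet this interval in $[\alpha_k,a_k)$ and $[\alpha_k,b_k)$, for some $\alpha_k\le a_k\le b_k\le\alpha_{k+1}$. For any choice of $w_k\in[a_k,b_k]$ we have $\alpha\prec w$, and $N_\alpha-N_w$ is the indicator function of
\[
 Y:=\bigcup_k[\alpha_k,w_k),\qquad X\subset Y\subset X' .
\]
Since $\xi'=\xi-\mathbf 1_Y$, and $\xi\le0$ below $\alpha_1$, we get $-\sigma_-\le\xi'\le\sigma_+-1$. This is (A1) for $\xi'$.

\emph{Case one: $\rho_+>0$.} By (A2), $\mu(X)<\infty$. Moreover, $|X'|=\infty$. This follows from (A3) if $\tau_++\tau_->0$, from (A2) if $\tau_\pm=0<\sigma_-$, and from (A4) if $\tau_\pm=\sigma_-=0$.

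If $|X'\setminus X|<\infty$, then $|X|=\infty$, and we take $w_k=a_k$. Otherwise $\sum_k(b_k-a_k)=\infty$ and $a_k\to\infty$. We can then choose disjoint finite sets $K_m\subset\N$, $m\ge1$, with $a_k\ge2^m$ on $K_m$ and $\sum_{K_m}(b_k-a_k)\ge2$. Pick $h_k\in[0,(b_k-a_k)/2]$ with $\sum_{K_m}h_k=1$ for each $m$, and with $h_k=0$ outside these sets. For $w_k:=a_k+h_k$ we obtain
\begin{equation}\label{eq:split}
 \mu(Y\setminus X)\le\sum_k\frac{h_k}{a_k}\le1,\qquad|Y\setminus X|=|X'\setminus Y|=\infty .
\end{equation}
With either choice, $\mu(Y)<\infty$ and $|Y|=\infty$. So $\alpha\prec w$ is a Robin link, and $\xi'$ inherits (A2) and (A3) from $\xi$.

Condition (A4) for $\xi'$ needs checking only if $\tau_\pm=0$ and one of the following holds.
\begin{itemize}
\item $\sigma_-=0$ and $\sigma_+\ge2$. Then $\xi'\ge1$ on $X\cup(X'\setminus Y)$, a set of infinite Lebesgue measure for either choice of $w$.
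\item $\sigma_+=1$ and $\sigma_-\ge1$. Then $X'\setminus X$ contains $\{\lambda\ge\alpha_1:\xi(\lambda)=0\}$, which has infinite measure by (A2). So \eqref{eq:split} holds, and $\xi'\le-1$ on $Y\setminus X$.
\end{itemize}
In both situations $\int_1^\infty|\xi'|\,d\lambda=\infty$.

\emph{Case two: $\sigma_\pm=\tau_\pm$ and $\sigma_+>0$.} Let $X'':=[\alpha_1,\infty)\setminus X'$. Condition (A3) says that $\mu(X')=\infty$ and $\mu\big((X'\setminus X)\cup X''\big)=\infty$. Take $w_k:=\sqrt{a_kb_k}$, so that
\[
 \mu(Y\setminus X)=\mu(X'\setminus Y)=\tfrac12\,\mu(X'\setminus X).
\]
Then each of the four sets
\[
 X\cup(Y\setminus X),\qquad(X'\setminus Y)\cup X'',\qquad X\cup(X'\setminus Y),\qquad(Y\setminus X)\cup X''
\]
has infinite $\mu$-measure. The first two are $Y$ and $[\alpha_1,\infty)\setminus Y$, so $\alpha\prec w$ is a Dirichlet link. Because $r\ge2$, we have $\xi'>-\tau_-$ on the third set and $\xi'<\tau_+-1$ on the fourth. This is (A3) for $\xi'$. Condition (A2) follows from (A1), and (A4) is void.
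\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectra}]
Necessity follows from Theorem~\ref{thm:main}(1), \eqref{eq:counting} and Lemma~\ref{lem:translate}. Conversely, assume (B1)--(B4), so that $\xi$ is admissible. Translate so that $\alpha_1,\beta_1\ge1$, and take the chains of Proposition~\ref{prop:chain}. Let $R_0$ be the diagonal operator on $\ell^2(\N)$ with entries $1/z_k$.

Starting from $R_0$, we apply Lemma~\ref{lem:link} to the links of the first chain, from $z$ down to $\alpha$. This produces vectors $\varphi_i^+$ such that $R_1:=R_0+\sum_i\varphi_i^+(\varphi_i^+)^*$ has eigenvalues $1/\alpha_k$. Starting again from $R_0$, the second chain gives vectors $\varphi_i^-$ such that $R_2:=R_0+\sum_i\varphi_i^-(\varphi_i^-)^*$ has eigenvalues $1/\beta_k$. At every step we let $W$ be the span of all vectors chosen so far, in either chain.

Let $R$ be the operator to which the lemma is applied at some step, and let $W'\subset W$ be the span of the earlier vectors of the current chain. Then
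\[
 \ran R+W=\ran R_0+W,\qquad\ran R^{1/2}=Q_0+W' .
\]
For both kinds of link the new vector lies outside $\ran R_0+W$, which gives (R1). For a Robin link it lies in $Q_0+W'$, so it enlarges neither $Q_0+W'$ nor $Q_0+W$. For a Dirichlet link it lies outside $Q_0+W$, so it enlarges both by one dimension. This gives (R2), and Proposition~\ref{prop:realize} completes the proof.
\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{Interlacing is not sufficient}
Let $n=1$ and $\alpha_k=k^2$. If $\cL_1\ne\cL_2=\cF$, then $\sigma_+=\tau_+=1$ and $\sigma_-=0$. The sequence $\beta_k=k^2+k$ is a possible spectrum of $H_2$, but $\beta_k=k^2+1$ is not, by (B3).

If instead $\cF=\cV$ and $\cL_1,\cL_2$ have finite slopes $\theta_1<\theta_2$, then $\sigma_+=1$ and $\sigma_-=\tau_\pm=0$. Now $k^2+1$ is possible, while $k^2+k$ is excluded by (B2) and $k^2+k^{-2}$ by (B4). All of these sequences satisfy \eqref{eq:weyl}, with the same shifts in both cases.

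\subsection{Examples with $n=2$}
For the boundary conditions on an interval compared in \cite[\S7.1]{BCLS}, the indices $\sigma_\pm$ are computed there, and $\tau_\pm$ can be read off from the intersections with $\cF=\cV$:
\begin{center}
\begin{tabular}{|l|l|c|c|}
\hline
$H_1$&$H_2$&$(\sigma_-,\sigma_+)$&$(\tau_-,\tau_+)$\\ \hline
periodic&$\delta$-type, $s>0$&$(0,1)$&$(0,0)$\\
periodic&antiperiodic&$(1,1)$&$(1,1)$\\
antiperiodic&$\delta'$-type, $s\ne0$&$(1,0)$&$(1,0)$\\ \hline
\end{tabular}
\end{center}
Consider any realization of these triples with discrete spectrum. In the first row, Theorem~\ref{thm:spectra} gives $\sum_k(\beta_k-\alpha_k)=\infty$ and $\sum_k\log(\beta_k/\alpha_k)<\infty$. In the third row it gives $\sum_k\log(\alpha_k/\beta_k)=\infty$.

\subsection{Isospectral extensions}
The inequalities \eqref{eq:weyl} never rule out equal spectra. Our results determine exactly when the boundary conditions do.

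\begin{corollary}
Let $\cL_1\ne\cL_2$. Some realization of $(\cL_1,\cL_2,\cF)$ has $\xi=0$ if and only if
\[
 \tau_+\tau_->0,\qquad\text{or}\qquad\tau_+=\tau_-=0\ \text{ and }\ \sigma_+\sigma_->0 .
\]
In that case every non-decreasing sequence tending to $+\infty$ is the common spectrum of $H_1$ and $H_2$ in some realization.
\end{corollary}

\begin{proof}
Here $r>0$, and the zero function is admissible exactly in the stated cases. Apply Theorem~\ref{thm:main}, and Theorem~\ref{thm:spectra} together with Lemma~\ref{lem:translate}.
\end{proof}

For instance, let $\cF=\cV$, and let $\cL_1$ and $\cL_2$ be sums of lines with slopes $0,0$ and $\infty,-1$, respectively. On an interval, this compares Neumann conditions with a Dirichlet condition at one end and an attractive Robin condition at the other. Then $\sigma_\pm=1$, so the perturbation is indefinite, but $\tau_+=1$ and $\tau_-=0$. The two extensions are therefore never isospectral, whatever the operator $S$.

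\subsection{Sharpness of the bounds}
The bounds $\sigma_\pm$ are optimal on every bounded energy range, and the bounds $\tau_\pm$ are optimal at infinity.

\begin{corollary}
Fix $(\cL_1,\cL_2,\cF)$. Any measurable function on a bounded interval with values in $[-\sigma_-,\sigma_+]$ is the restriction of the spectral shift function of a realization. If $\tau_++\tau_->0$, this function can be made equal to any given constant in $(-\tau_-,\tau_+)$ near $+\infty$.
\end{corollary}

\begin{proof}
Extend the function by zero, and then modify it for large $\lambda$. If $\tau_++\tau_->0$, use the given constant. If $\tau_\pm=0$ and $r>0$, use $1/\lambda$ or $-1/\lambda$, with a sign permitted by (A1). The result is admissible, so Theorem~\ref{thm:main}(2) applies.
\end{proof}

\begin{remark}
A point interaction in the plane comes close to the borderline between the two types. In a suitable triplet with $\cF=\cV$, its Weyl function is $-\log(-z)$; see \cite[Ch.~I.5]{AGHH}. The shift between the extension with slope $\theta$ and the free Laplacian $H_F$ is $\pi^{-1}\arccot\big((\theta+\log\lambda)/\pi\big)$ for $\lambda>0$. It behaves like $1/\log\lambda$, so its integral against $d\lambda/\lambda$ diverges, as (A3) requires. The shift between two finite slopes behaves like $(\theta_2-\theta_1)/\log^2\lambda$, so the integral converges, as (A2) requires.\hfill$\Diamond$
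\end{remark}

\end{document}
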